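\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\br}{\mathbf{r}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proof}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}
\title{FIELD THEORIES OF TOPOLOGICAL RANDOM WALKS:\\ ALL ORDERS AND THE LIMITS OF LOCALITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which topological invariants of finite type can be imposed on a system of polymers by a local field theory. We first construct an exact lattice gauge theory of $N$ self-avoiding polymers that fixes their Milnor invariants up to any order, and in particular their complete link-homotopy class. It needs no framing and no vanishing of the invariants of lower order. We then prove that this is as far as one can go: the constraints defined by a finite type invariant are local if and only if the invariant is a polynomial in Milnor invariants. For any other invariant, the number of fields per site must grow almost linearly with the side of the container. The same obstruction holds for the constraint of a prescribed knot type, link type or Jones polynomial.
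\end{abstract}

\section{Introduction}

Closed filaments that cannot cross each other keep the topology with which they were formed. Circular DNA and synthetic ring polymers are the standard examples, and their statistical sums must be restricted to a given topological state. In the method of Edwards \cite{edwards} this is done with a delta function of a link invariant $v$. A Fourier transformation turns the delta function into a phase $e^{i\lambda v}$, and one looks for a local field theory having this phase as an amplitude. For the Gauss linking number the program has been carried out for any number of chains \cite{fl,fkl}.

The linking number misses most kinds of entanglement. Ferrari and Lazzizzera \cite{fl} therefore added interactions among three and four trajectories, generated by vector fields that have only tree diagrams. They also pointed out that constraints on the Alexander and Jones polynomials remained out of reach. Their cubic volume integral is one part of Milnor's triple linking number, which also contains path-ordered terms \cite{rozansky,fpz}. Field theories for third order linking were developed in \cite{ferrari03,leal}, and a local one for the triple linking number was found by Ferrari, Pi\c{a}tek and Zhao \cite{fpz}. These authors asked whether every numerical knot or link invariant can be obtained in this way.

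Ferrari \cite{ferrari19} later proposed to transfer a general constraint to a functional of flux densities, and worked this out for the linking number and a third order invariant without path ordering. The closest result at higher orders is due to Nicosanti, Putrov and Quenta-Raygada \cite{npq}. They show that a gauge theory with a finite group of nilpotency class $n$ evaluates Brunnian links with $n+1$ components in terms of Milnor invariants. A polymer sum, however, runs over arbitrary links. It has also been shown recently that all finite gauge groups together separate knots \cite{bs}, which leaves open whether one local theory can select a knot type. We know of no earlier result excluding a field theory for a topological constraint.

Here we answer the question of \cite{fpz} on the lattice, in the form needed to impose constraints, for all invariants of finite type. This class contains every coefficient of perturbative Chern-Simons (C-S) theory. There are three results.
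\begin{enumerate}
\item Every function of the Milnor invariants up to a given order is an exact amplitude of a local BF theory, for all conformations of $N$ polymers (Theorem 1). This includes the indicator function of any link-homotopy class.
\item No local theory imposes a given knot type, link type, Jones polynomial or nonzero Alexander polynomial (Theorem 2).
\item A finite type invariant gives local constraints if and only if it is a polynomial in Milnor invariants (Theorem 3).
\end{enumerate}
Thus the restriction to tree diagrams, which in \cite{fl} served to avoid radiative corrections, is forced by locality.

The construction in the first result combines Stallings' theorem \cite{stallings}, as applied to string links by Habegger and Lin \cite{hl}, with finite gauge theory \cite{dw} and the limit $n\to0$ of de Gennes \cite{degennes}. The other two results are the main new contribution. They rest on the rank of a matrix obtained by cutting space in two. Such ranks are familiar from vertex and spin models \cite{fls} and from communication complexity \cite{kn,dhs}, from which we borrow two elementary estimates. We show that the logarithm of the rank grows like the volume of the container, whereas locality allows it to grow essentially like the area.

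Section II defines the model and the meaning of locality. Section III constructs the field theory to all orders. Section IV treats the knot type and the knot polynomials, and Section V a general finite type invariant. Conclusions are given in Section VI.

\section{The $N$-polymers problem and locality}

Let $\Lambda=\{1,\ldots,\ell\}^3$. Each site is the center of a unit cube, and the union of the cubes is the container $Q$. The faces of the cubes are called plaquettes, so each bond crosses one plaquette. On the bottom wall let $e_i$ and $e_i'$ be the plaquettes below the sites $\br_i=(i,1,1)$ and $\br_i'=(i,2,1)$, for $i=1,\ldots,N$. A {\it conformation} $C=(C_1,\ldots,C_N)$ consists of disjoint self-avoiding lattice paths, where $C_i$ enters $Q$ through $e_i$ and leaves through $e_i'$. Joining the two ends of each path just below the wall gives a link $\hat C$ of $N$ rings. The number $N$ is fixed, and all constants are independent of $\ell$.

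Regarding the strips $\bigcup e_i$ and $\bigcup e_i'$ as the bottom and top of a cylinder makes $C$ a string link with closure $\hat C$. Every invariant of links is thus an invariant of string links.

Rings pinned in the bulk, as in \cite{fl}, reduce to this setting. Suppose that each ring passes through a prescribed oriented bond. Subdivide the lattice by a factor depending only on $N$, and pull a thin finger from each of these bonds to the wall, along a fixed route that avoids the original bonds. Cutting the fingertips gives a conformation whose closure is the original link.

\subsection*{Finite type invariants}

We recall some standard facts \cite{bn}. An invariant $v$ is extended to string links with double points by taking, at each double point, the positive crossing minus the negative one. It has {\it order at most $k$} if it vanishes when there are $k+1$ double points. Its value on a string link with $k$ double points then depends only on the chord diagram, and defines the {\it weight system} $W$.

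The weight system extends to Jacobi diagrams, which are graphs with cubic vertices whose components all have legs on the polymers. The extension uses the STU relation: a vertex adjacent to a leg equals the difference of the two ways of attaching its other two edges directly to the polymer. By a {\it cycle} we mean a cycle of the graph itself, not running along the polymers.

The following bound is Bar-Natan's \cite{bnpoly} in the case of knots. We include the argument for string links.

\begin{lemma}
A finite type invariant is bounded on conformations by a power of $\ell$.
\end{lemma}

\proof Consider a diagram with $j\le k$ double points and at most $n$ crossings, $n\ge1$. Drag each double point over the rest of the diagram to a standard position near the boundary, crossing each edge of the diagram at most once. There are now $O(n)$ crossings. With $O(n)$ crossing changes the rest of the diagram becomes descending, and this leaves only finitely many possible singular string links. Each change alters $v$ by its value on a diagram with $j+1$ double points and $O(n)$ crossings. Descending induction on $j$ gives $|v|=O(n^{k-j})$. A generic projection of a conformation has $O(\ell^6)$ crossings. \qed

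\subsection*{Local representations}

The central step of Edwards' method is an identity expressing a topological weight $w(C)$ as a sum over fields, for each conformation. We say that $w$ has a {\it local representation with $b$ bits per site} if
\begin{equation}
w(C)=\sum_{\phi}\ \prod_{\br}\Omega_{\br}(\phi,C).
\label{local}
\end{equation}
Here $\br$ runs over $\Lambda$ or a larger finite region, and each $\phi(\br)$ takes at most $2^b$ values. The factor $\Omega_{\br}$ depends only on the fields and on the labelled, oriented bonds of $C$ within a fixed distance of $\br$. Otherwise it is an arbitrary complex function, which may vary with $\br$ and $\ell$. A Fourier parameter counts as a field constrained to be constant.

We call $w$ {\it local} if one can take $b=O(\log\ell)$. This is the resolution needed to record a linking number. It also covers theories with finitely many continuous fields.

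\begin{lemma}
Suppose that in (\ref{local}) the region has size polynomial in $\ell$, and that each site carries, besides $O(\log\ell)$ bits, $F\le\ell$ real variables integrated over intervals of length at most $\ell^a$. Suppose that in each variable, the others being in their intervals, the integrand extends holomorphically to distance $\ell^{-a}$ from the interval and is bounded there by $\exp(\ell^a)$. Then $w$ differs by at most $2^{-\ell^3}$ from a weight having a local representation with $O((F+1)\log\ell)$ bits per site.
\end{lemma}

\proof Replace the integrals one at a time by Gauss quadrature with $n$ nodes. For a function bounded by $M$ in the Bernstein ellipse of parameter $\varrho$ around $[-1,1]$, the error is $O(M\varrho^{-2n}/(\varrho^2-1))$ \cite{trefethen}. After rescaling we may take $\varrho=1+\ell^{-2a}$. The quadrature weights are positive and add up to the length of the interval. The total error is therefore at most $\exp(\ell^{a'})\varrho^{-2n}$ for some constant $a'$, and it suffices to take for $n$ a power of $\ell$. The quadrature weights are absorbed in the $\Omega_{\br}$. \qed

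Some regularity assumption of this kind is necessary, since with singular weights a single real number could store the whole conformation.

A {\it split family} is a family of conformations $C_{x,y}$, together with a rectangular box $R\subset\Lambda$, such that the labelled bonds inside $R$ depend only on $x$ and the remaining ones only on $y$. For each split family take the smallest rank of a matrix whose entries are within $\epsilon$ of $w(C_{x,y})$. Let $\rk_\epsilon(w)$ be the maximum of this number over split families.

\begin{lemma}
If $w$ is within $\epsilon$ of a weight having a local representation with $b$ bits per site, then
\begin{equation}
\log\rk_\epsilon(w)=O\big((b+1)\ell^2\big).
\label{area}
\end{equation}
\end{lemma}

\proof Fix the fields and the bonds in a layer around $\partial R$ that is thicker than the range of the $\Omega_{\br}$. The sum over the other fields factorizes into a function of $x$ times a function of $y$. So does the condition that $C_{x,y}$ have the given bonds in the layer. Each choice contributes a matrix of rank at most one, and there are $2^{O((b+1)\ell^2)}$ choices. \qed

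We say that $w$ obeys a {\it volume law} if, with $\epsilon=2^{-\ell^3}$, there is $c>0$ such that $\rk_\epsilon(w)\ge2^{c\ell^3}$ for all large $\ell$. The exponent $3$ is the largest possible, because there are only $2^{O(\ell^3)}$ conformations. By Lemmas 2 and 3, such a weight requires at least $c'\ell$ bits, or $c'\ell/\log\ell$ continuous fields, per site.

\section{Including interactions of every order}

Choose a base point $*$ at one end of the side shared by the two strips. Let $u_i$ and $u_i'$ be the standard meridians of $C_i$ at the bottom and top of the cylinder. They are fixed closed paths, based at $*$, along the edges of the $2N$ plaquettes $e_j,e_j'$. In $\pi=\pi_1(Q\setminus C)$ one has $u_i'=l_i^{-1}u_il_i$, where $l_i$ is the longitude with zero self-linking.

By Stallings' theorem \cite{stallings,hl}, each quotient of $\pi$ by a term of its lower central series is the free nilpotent group on $u_1,\ldots,u_N$. Hence there is a unique homomorphism $\rho$ from $\pi$ to the integer power series with constant term $1$ in noncommuting variables $X_1,\ldots,X_N$ such that $\rho(u_i)=1+X_i$. The Milnor invariants \cite{milnor,hl} are the integers defined by
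\begin{equation}
\rho(l_i)=1+\sum_{n\ge1}\ \sum_{i_1,\ldots,i_n}\mu(i_1\ldots i_n\,i)\,X_{i_1}\cdots X_{i_n}.
\end{equation}
An invariant with $n+1$ indices has order at most $n$ \cite{bnhom}. Fix $q\ge1$, and let $\mu(C)$ be the list of all those with at most $q+1$ indices.

To generate them we use the gauge group
\begin{equation}
G=\Big\{1+\sum_{1\le|I|\le q+1}A_IX_I\ :\ A_I\in\Z/P\Big\}.
\end{equation}
Here $X_I$ is the monomial of the word $I$, and monomials of degree greater than $q+1$ are set to zero. The group is nilpotent of order $P^d$, with $d=N+\cdots+N^{q+1}$. The integer $P$ is chosen below.

Put a variable $U\in G$ on each oriented edge of the cubes, inverted when the orientation is reversed. Write the holonomy around a plaquette as $U_p=1+\sum_IF_I(p)X_I$. With multipliers $B_I(p)\in\Z/P$, the action is
\begin{equation}
S_{BF}=\frac{2\pi}{P}\sum_p\sum_IB_I(p)F_I(p).
\end{equation}
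The component $F_i$ is the lattice curl of $A_i$. The component $F_{ij}$ is the curl of $A_{ij}$ plus a term bilinear in $A_i$ and $A_j$, which gives a cubic vertex like that of \cite{fl}. Longer words give the higher interactions.

\begin{theorem}
There is a modulus $P$, bounded by a power of $\ell$, with the following property. For every function $f$ there is an observable ${\cal O}_f$, depending only on the holonomies along the $u_i$ and $u_i'$, such that for all conformations
\begin{equation}
f(\mu(C))={\cal N}\sum_{U}\sum_{B}e^{iS_{BF}}\,{\cal O}_f(U)
\prod_{p\ {\rm crossed\ by}\ C}P^d\,\delta_{B(p),0}.
\label{fund}
\end{equation}
Here ${\cal N}=|G|^{1-n_0-n_2}$, where $n_0$ and $n_2$ are the numbers of vertices and plaquettes of the cubes. In particular $f(\mu)$ is local.
\end{theorem}

\proof Averaging over $B(p)$ gives $\delta(U_p,1)$ if $p$ is not crossed, and $1$ if it is. So we sum over the gauge fields that are flat on the complex $\Sigma$ formed by all edges and all uncrossed plaquettes.

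A cube visited by a polymer, with the polymer removed, retracts onto its boundary minus the two crossed faces. The unvisited cubes do not affect the fundamental group. Therefore $\pi_1(\Sigma)=\pi$. Each homomorphism $\pi\to G$ is then the holonomy of exactly $|G|^{n_0-1}$ flat fields, related by the gauge transformations that are trivial at $*$.

We take
\begin{equation}
{\cal O}_f(U)=\prod_{i=1}^N\delta\big(U(u_i),1+X_i\big)\ \tilde f\big(U(u_1'),\ldots,U(u_N')\big),
\end{equation}
with $\tilde f$ still to be chosen. Since $G$ is nilpotent, Stallings' theorem shows that exactly one homomorphism satisfies these delta functions, namely the reduction of $\rho$. The right hand side of (\ref{fund}) is thus the value of $\tilde f$ on the reductions of
\begin{equation}
\rho(u_i')=1+\rho(l_i)^{-1}X_i\,\rho(l_i).
\label{out}
\end{equation}

It remains to show that these reductions determine $\mu(C)$. The coefficients of (\ref{out}) through degree $q+1$ are polynomials in $\mu(C)$. By Lemma 1 they are bounded by a power of $\ell$. If $P$ exceeds twice this bound, they can be recovered from their residues.

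Suppose now that two values $Y,Y'$ of $\rho(l_i)$ give the same series (\ref{out}) through degree $q+1$. Then each homogeneous part of $Y'Y^{-1}$ of degree $n\le q$ commutes with $X_i$, and so is a multiple of $X_i^n$. Setting $X_j=0$ for $j\ne i$ sends both $Y$ and $Y'$ to $1$, because the self-linking vanishes. Hence $Y=Y'$ through degree $q$. We can therefore define $\tilde f$ so that its value is $f(\mu(C))$. \qed

The polymers enter (\ref{fund}) only by releasing the flatness condition on the plaquettes they cross. They carry no internal state, so the passage to second quantized fields is immediate.

At each site introduce $N$ complex multiplets $\Psi_i=(\psi_i^1,\ldots,\psi_i^n)$, uniformly distributed on the sphere $\sum_i|\Psi_i|^2=Nn$. For the bond $\br\br'$ crossing an interior plaquette $p$, put
\[
H_p=\sum_{i=1}^Nt_i\big[\Psi_i^*(\br)\cdot\Psi_i(\br')+\Psi_i^*(\br')\cdot\Psi_i(\br)\big].
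\]
On the walls put $H_p=0$. If $|C_i|$ is the number of interior bonds of $C_i$, the constrained partition function is
\begin{align}
&\sum_Cf(\mu(C))\prod_{i=1}^Nt_i^{|C_i|}\nonumber\\
&\quad=\lim_{n\to0}|G|^{1-n_0}\sum_U{\cal O}_f(U)
\Big\langle\prod_{i=1}^N\psi_i^1(\br_i)\psi_i^{1*}(\br_i')
\prod_{p\ne e_j,e_j'}\big[\delta(U_p,1)+H_p\big]\Big\rangle_\Psi .
\label{second}
\end{align}

To check this, expand the last product. A moment of order $2j$ at one site is the sum over pairings multiplied by
\[
\frac{(Nn)^j}{Nn(Nn+1)\cdots(Nn+j-1)}.
\]
The expression is therefore rational in $n$, which defines the limit. The factor above equals $1$ for $j=1$ and vanishes at $n=0$ for $j\ge2$. Every closed line carries a further factor $n$. The surviving terms are the conformations, each counted once and multiplied by $\prod\delta(U_p,1)$ over its uncrossed plaquettes. The sum over $U$ is the one just evaluated, and (\ref{second}) follows.

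The choice $f=\exp(i\sum_I\lambda_I\mu(I))$ gives topological interactions among any number of trajectories, with independent couplings. A product of Kronecker deltas imposes the constraints directly.

Habegger and Lin \cite{hl} proved that the Milnor invariants with distinct indices classify string links up to link homotopy, that is, up to deformations in which each chain may cross itself but not the others. These invariants have at most $N$ indices, and they determine the link-homotopy class of $\hat C$. With $q=N-1$ and $f$ an indicator function, (\ref{second}) is thus the exact partition function of $N\ge2$ rings in any prescribed link-homotopy class.

\section{Excluding the knot type and the knot polynomials}

Let $a_2$ be the Casson invariant of knots, the coefficient of $z^2$ in the Conway polynomial. It has order two and is additive under connected sum. Its weight system is $1$ on two interlaced chords and $0$ otherwise. We write $L\#K$ for the link obtained by tying the knot $K$ in the first component of $L$.

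\begin{theorem}
Let ${\cal S}$ be a set of link types which contains a link $L$, but contains no $L\#K$ with $a_2(K)\ne0$. Then the indicator function of the condition $\hat C\in{\cal S}$ obeys a volume law.
\end{theorem}

The hypothesis holds for a single knot or link type, and for the set of links whose first component has a given value of $a_2$. It also holds for the set of links with the same Jones, HOMFLYPT or nonzero Alexander-Conway polynomial as $L$. Indeed, these polynomials are multiplicative under $\#$, and if one of them equals $1$ on $K$ then $a_2(K)=0$.

\subsection*{An array of crossings}

Let $s$ be odd. Consider a braid with $4s^2$ strands, placed in the transverse plane at the positions $(j,h)$, with $1\le j\le4s$ and $1\le h\le s$. The positions with $j\le2s$ form the left block, and the others the right block.

Order the positions along a snake. It starts at $(1,1)$ and sweeps the rows of the left block upwards, in alternating directions. It then steps from $(2s,s)$ to $(2s+1,s)$, sweeps the rows of the right block downwards, and ends at $(4s,1)$. The two strands starting at $(2j-1,h)$ and $(2j,h)$ form a {\it cable}. They are consecutive on the snake, and we number them $1,2$ in that order.

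The braid consists of three stretches.
\begin{enumerate}
\item In the {\it inner stretch}, the $s$ left cables of each row pass over the $s$ right cables of that row. There are $\nu=s^3$ crossings of cables. A crossing $\alpha$ is determined by its left and right cables.
\item The {\it outer stretch} is the mirror image of the inner one in a transverse plane. It undoes the crossings, and we label its crossings in the same way.
\item In the {\it shift} $\sigma$, each strand advances one step along the snake. The last strand returns to the first position by passing below the first row.
\end{enumerate}
Close the braid by nested arcs in the plane of each row. The result is a knot that runs through the strands in the order of the snake. Along each strand the inner stretch precedes the outer one. The shift advances all the points one step around a simple closed curve, so its closure is a torus knot of type $(4s^2,\pm1)$, which is trivial.

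Let $T_{ab}$ be a standard pure braid generator clasping strand $a$ of a left cable with strand $b$ of a right cable, and put
\begin{equation}
g=T_{11}T_{12}^{-1}T_{21}^{-1}T_{22}.
\end{equation}
For $x\in\{0,1\}^\nu$, insert $g$ just before the inner crossing $\alpha$ whenever $x_\alpha=1$. Call the resulting inner stretch $\beta_x$.

Each stretch has length $O(s)$. The whole curve can be assembled from cubic cells in a box of side $O(s)$, with the contents of each cell taken from a finite list independent of $s$. After subdivision by a fixed factor and an isotopy within each cell, it becomes a self-avoiding lattice curve. The insertions alter only the interiors of their cells. We can therefore fit the construction in the container with
\begin{equation}
\nu\ge c\ell^3.
\label{nu}
\end{equation}
The box $R$ will contain the inner stretch and no part of the outer one.

To evaluate invariants on this array we use the standard relation between pure braids and double points \cite{stanford}. Let $J$ be the augmentation ideal of the group ring of a pure braid group. For a standard generator $T$, the difference $T-1$ is a braid with one double point. Hence $J^n$ consists of combinations of braids with $n$ double points.

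Suppose that pure braids $g_\gamma$, with $g_\gamma-1\in J^{n_\gamma}$, are switched on in disjoint cells by bits $\xi_\gamma$. Write each insertion as $1+\xi_\gamma(g_\gamma-1)$. An invariant of order at most $k$ becomes a polynomial in the bits, with two properties:
\begin{itemize}
\item the coefficient of a monomial $\prod\xi_\gamma$ vanishes if $\sum n_\gamma>k$;
\item if $\sum n_\gamma=k$, the coefficient is the weight system evaluated on the leading terms of the $g_\gamma-1$.
\end{itemize}
The leading term of $g-1$ is $\sum_{a,b}(-1)^{a+b}t_{ab}$, where $t_{ab}$ is a chord joining the two strands.

\subsection*{Proof of Theorem 2}

Take as outer stretch the mirror image of $\beta_y$, which is the braid $\beta_y^{-1}$. Let $K_{x,y}$ be the closure of $\beta_x\beta_y^{-1}\sigma$. Then $K_{x,x}$ is the unknot. Since $a_2$ has order two,
\begin{equation}
a_2(K_{x,y})=E(x)+E'(y)+\sum_{\alpha,\beta}b_{\alpha\beta}\,x_\alpha y_\beta
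\end{equation}
for some functions $E$ and $E'$.

Consider an inner chord and an outer chord. Each joins the left block to the right block, and the left block comes first along the knot. Put $\theta=1$ if the left end of the inner chord precedes the left end of the outer chord, and $\theta=0$ otherwise. Define $\theta'$ in the same way for the right ends. The chords are interlaced exactly when $\theta=\theta'$, so their weight is $1-\theta-\theta'+2\theta\theta'$.

The outer insertion is $g^{-1}$, whose leading term is opposite to that of $g$. Thus
\[
b_{\alpha\beta}=-\sum_{a,b,a',b'}(-1)^{a+b+a'+b'}
\big(1-\theta_{aa'}-\theta'_{bb'}+2\theta_{aa'}\theta'_{bb'}\big).
\]
Only the last term survives the alternating sums.

If the left cables of $\alpha$ and $\beta$ differ, $\theta_{aa'}$ is constant and its alternating sum is zero. If they coincide, $\theta_{aa'}=1$ exactly when $a\le a'$, and the alternating sum is $1-1-0+1=1$. The same holds on the right. Hence $b_{\alpha\beta}=-2\delta_{\alpha\beta}$. Using $a_2(K_{x,x})=a_2(K_{y,y})=0$ to eliminate $E$ and $E'$, we find
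\begin{equation}
a_2(K_{x,y})+a_2(K_{y,x})=2\,|x-y|^2.
\label{fool}
\end{equation}

Place a fixed conformation with closure $L$ in a corner of the container, and place the array in a disjoint cube. Join the first component to a closing arc of the array by a fixed band that crosses the boundary of that cube once. This gives a split family with $\hat C_{x,y}=L\#K_{x,y}$.

Let $M_{xy}$ be $1$ if this link belongs to ${\cal S}$, and $0$ otherwise. Then $M_{xx}=1$. By (\ref{fool}), $M_{xy}M_{yx}=0$ for $x\ne y$.

We finish with the fooling set argument \cite{dhs}. Let $M'$ approximate $M$ within $\epsilon=2^{-\ell^3}$. The matrix with entries $M'_{xy}M'_{yx}$ differs from the identity by at most $3\epsilon$ in each entry. Since $3\epsilon\,2^\nu<1$, it is invertible. The rank of an entrywise product is at most the product of the ranks, so $({\rm rank}\,M')^2\ge2^\nu$. Together with (\ref{nu}), this proves the theorem. \qed

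\section{Excluding all other finite type invariants}

We need the following result of Habegger and Masbaum \cite{hm}. The Kontsevich integral of string links, taken modulo diagrams containing a cycle, is a concordance invariant. Moreover, the rational finite type concordance invariants of string links are the polynomials in Milnor invariants.

Suppose that a rational weight system $W$ of degree $k$ vanishes on all diagrams containing a cycle. Applying it to the Kontsevich integral, we obtain a polynomial in Milnor invariants that has order at most $k$ and weight system $W$.

\begin{theorem}
Let $v$ be an integer valued finite type invariant of string links with $N$ components.
\begin{enumerate}
\item[(a)] If $v$ is a polynomial in Milnor invariants, every function of $v$ is local.
\item[(b)] Otherwise there is a rational number $\omega\ne0$ with the following property. For every real $\lambda$ with $\lambda\omega\notin2\pi\Z$ there are $c,\epsilon>0$ such that
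\begin{equation}
\rk_\epsilon(e^{i\lambda v})\ge2^{c\ell^3}\qquad\text{for all large }\ell.
\label{vol}
\end{equation}
Moreover, there are integers $M_\ell$ for which the constraint $\delta_{v,M_\ell}$ obeys a volume law.
\end{enumerate}
\end{theorem}

The tolerance $\epsilon$ in (\ref{vol}) is independent of $\ell$. So the phase $e^{i\lambda v}$ cannot even be approximated locally with a small uniform error. For $N=1$ all Milnor invariants vanish, and (b) applies to every nonconstant Vassiliev invariant of knots.

Part (a) follows from Theorem 1. We prove (b) in four steps.

\subsection*{Reduction to a wheel}

If the weight system of $v$ vanishes on all diagrams with a cycle, we can lower the order of $v$ by subtracting a polynomial in Milnor invariants. Since $v$ is not such a polynomial, this process stops before reaching a constant. Thus
\[
v=v_0+v_1,
\]
where $v_1$ is a polynomial in Milnor invariants, and $v_0$ has some order $k$ and a weight system $W$ that is nonzero on a diagram with a cycle. Among such diagrams choose one, $D$, with the fewest cubic vertices. Put $\omega=W(D)$.

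Apply the STU relation at a vertex of $D$ adjacent to a leg. The two resulting diagrams have the same underlying graph, and $W$ is nonzero on at least one of them. By minimality this graph has no cycle. The operation lowers the first Betti number by at most one. Hence $D$ has exactly one cycle, and every vertex adjacent to a leg lies on it.

If another component of $D$, or a tree hanging from the cycle, contained a cubic vertex, it would contain one adjacent to a leg. This has just been excluded. So $D$ consists of a wheel, that is, a cycle with $m$ legs, together with $k-m$ chords. A wheel with one leg vanishes by antisymmetry, so $m\ge2$.

Let the legs of the wheel be attached at $p_1,\ldots,p_m$, in their cyclic order around the wheel. Apply STU at the two neighboring vertices belonging to $p_1$ and $p_m$. The edge between them becomes a chord from $p_1$ to $p_m$. The rest becomes a comb from $p_1$ to $p_m$, with teeth at $p_2,\ldots,p_{m-1}$. We obtain
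\begin{equation}
\omega=\pm\,(W_{11}-W_{10}-W_{01}+W_{00}).
\label{stu}
\end{equation}
Here $W_{\theta\theta'}$ is the weight of the diagram formed by the chord, the comb and the other $k-m$ chords. The index $\theta$ is $1$ if the chord precedes the comb at $p_1$, and $0$ otherwise. The index $\theta'$ refers in the same way to $p_m$.

Again by STU, the comb is up to sign the iterated commutator of chords
\[
[t_{12},[t_{23},\ldots,t_{m-1,m}]\ldots].
\]
This is the leading term of $h-1$, where $h$ is the pure braid on $m$ strands
\begin{equation}
h=[T_{12},[T_{23},\ldots,T_{m-1,m}]\ldots],\qquad h-1\in J^{m-1}.
\end{equation}
For $m=2$ we take $h=T_{12}$.

\subsection*{The conformations}

Take the array of Section IV with inner stretch $\beta_x$. Cut the two closing arcs that connect the blocks. This leaves a long arc $\Gamma_1$ running through the left block and a long arc $\Gamma_m$ running through the right block.

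Thread $m-2$ further arcs $\Gamma_2,\ldots,\Gamma_{m-1}$ through all the crossing cells of the outer stretch, visiting each cell once. In the outer cell $\beta$, let the following $m$ strands run side by side, in the same direction, for a short distance:
\[
\text{strand 1 of the left cable},\quad\Gamma_2,\ \ldots,\ \Gamma_{m-1},\quad\text{strand 1 of the right cable}.
\]
Insert $h$ there if $y_\beta=1$. There are no other outer insertions.

Outside $R$ add $k-m$ cells, one for each remaining chord of $D$. Each contains two short arcs forming a crossing, which is positive if a bit $z_j$ is $1$ and negative if it is $0$.

We now have one oriented arc for each of the $2k-m$ points at which $D$ meets the polymers. Connect these arcs to each other and to the plaquettes $e_i,e_i'$, so that they occur on the polymers in the same order as the corresponding points of $D$. The connections are independent of $x,y,z$, and their knotting is irrelevant.

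The number of connections does not depend on $s$. Each can be routed through a chain of distinct cells, using its own reserved points on their faces and avoiding the insertions. The list of cell types therefore stays finite, and (\ref{nu}) still holds. For each $z$ we have obtained a split family $C_{x,y,z}$.

\subsection*{The bilinear term}

Consider the alternating sum
\begin{equation}
\Delta(x,y)=\sum_{z\in\{0,1\}^{k-m}}(-1)^{k-m-|z|}\,v_0(C_{x,y,z}),
\label{delta}
\end{equation}
which turns the $k-m$ extra crossings into double points. The coefficient of a monomial containing $i$ of the $x_\alpha$ and $j$ of the $y_\beta$ involves at least $k-m+i+(m-1)j$ double points. For $i,j\ge1$ this exceeds $k$, unless $i=j=1$. Therefore
\[
\Delta(x,y)=E(x)+E'(y)+\sum_{\alpha,\beta}b_{\alpha\beta}x_\alpha y_\beta,
\qquad
b_{\alpha\beta}=\pm\sum_{a,b=1}^2(-1)^{a+b}\,W_{\theta_a\theta_b'}.
\]
Here $\theta_a=1$ if, along $\Gamma_1$, the inner part of strand $a$ of the left cable of $\alpha$ precedes the outer part of strand $1$ of the left cable of $\beta$. Otherwise $\theta_a=0$. The quantity $\theta_b'$ is defined in the same way along $\Gamma_m$.

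If the left cables differ, then $\theta_1=\theta_2$ and the sum vanishes. It vanishes likewise if the right cables differ. If $\alpha=\beta$, then $\theta_1=\theta_1'=1$ and $\theta_2=\theta_2'=0$, and the sum is the one in (\ref{stu}). Hence
\begin{equation}
\Delta(x,y)=E(x)+E'(y)+\sum_\alpha(\pm\omega)\,x_\alpha y_\alpha.
\label{ip}
\end{equation}

\subsection*{The rank}

Let $M_{xy}=e^{i\lambda\Delta(x,y)}$. By (\ref{ip}), up to phases multiplying its rows and columns, $M$ is a tensor product of $\nu$ matrices
\[
\begin{pmatrix}1&1\\1&e^{\pm i\lambda\omega}\end{pmatrix}.
\]
Each has operator norm $\kappa=(2+|1+e^{i\lambda\omega}|)^{1/2}$, and $\kappa<2$ when $\lambda\omega\notin2\pi\Z$.

Suppose that $M'$ has rank $r$ and approximates $M$ within $1/2$ in each entry. The trace norm of $M'$ is at most $\sqrt r$ times its Hilbert-Schmidt norm. As in the spectral bound for the inner product \cite{kn}, it follows that
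\[
\tfrac12\,4^\nu\le|{\rm Tr}\,M^\dagger M'|\le\kappa^\nu\cdot\sqrt r\cdot\tfrac32\,2^\nu.
\]
Thus $r\ge\frac19(2/\kappa)^{2\nu}$.

On the other hand, put $j=2^{k-m}$. By (\ref{delta}) and $v_0=v-v_1$, the matrix $M$ is the entrywise product of $j$ matrices $e^{\pm i\lambda v(C_{x,y,z})}$ and $j$ matrices $e^{\mp i\lambda v_1(C_{x,y,z})}$. The latter have rank $2^{O(\ell^2\log\ell)}$, by Theorem 1 and Lemma 3.

Choose $\epsilon$ with $(1+\epsilon)^j\le3/2$, and replace each of the former by an approximation within $\epsilon$ of rank at most $\rk_\epsilon(e^{i\lambda v})$. The product is then within $1/2$ of $M$. Consequently
\[
\rk_\epsilon(e^{i\lambda v})^{\,j}\ 2^{O(\ell^2\log\ell)}\ge\tfrac19\,(2/\kappa)^{2\nu}.
\]
With (\ref{nu}), this proves (\ref{vol}).

Finally, fix an admissible $\lambda$ and write $e^{i\lambda v}=\sum_Me^{i\lambda M}\delta_{v,M}$. By Lemma 1 the number of terms is bounded by a power $\ell^a$. Errors of size $2^{-\ell^3}$ in the individual terms add up to less than $\epsilon$ for large $\ell$. Since rank is subadditive, one of the terms has approximate rank at least $\ell^{-a}2^{c\ell^3}$. This completes the proof of Theorem 3. \qed

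The Casson invariant provides a check. The wheel with two legs gives $\omega=\pm2$, in agreement with the coefficient $b_{\alpha\alpha}=-2$ of Section IV. Hence $e^{i\lambda a_2}$ obeys a volume law for every $\lambda\notin\pi\Z$.

The exception at $\lambda=\pi$ is real. The sign $(-1)^{a_2}$ is the value of the Jones polynomial at $t=i$ \cite{murakami}. Any value of that polynomial factors through a two-dimensional space for each strand crossing $\partial R$, so its rank is $2^{O(\ell^2)}$.

\section{Conclusions}

Equation (\ref{second}) extends the models of \cite{fl,fpz} to topological interactions of every order among any number of polymers. It is an exact identity between finite sums. With $q=N-1$ it fixes the link-homotopy class, and so retains all the entanglement that persists when each chain is allowed to pass through itself.

Theorem 3 shows that, among finite type invariants, nothing can be added to this model. If the contribution of a diagram with a cycle is present, the rank across a surface grows exponentially with the volume. Theorem 2 shows that the constraints on the Alexander and Jones polynomials sought in \cite{fl} meet the same obstruction, as does the knot type itself. There is no conflict with the appearance of the Jones polynomial as a C-S amplitude \cite{witten}. That theory weights each conformation by the value of the polynomial, whereas a constraint must select the conformations on which it takes a given value.

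The negative results concern representations of the form (\ref{local}), including the continuous fields of Lemma 2, that hold conformation by conformation. They do not exclude theories with infinitely many degrees of freedom per site, or approximations valid only for typical conformations of a dilute solution. The continuum limit of (\ref{second}) is also not addressed here.

\end{document}
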